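\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\title{Balanced allocation: A short proof of the\\ memory lower bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Each of $n$ balls in turn is offered two random bins out of $n$, and an
algorithm must pick one of them. How evenly can it spread the balls with
only $n^{1-\delta}$ bits of memory? Benjamini and Makarychev
[\textit{Ann. Appl. Probab.} \textbf{22} (2012) 1642--1649] proved that,
with high probability, some bin receives at least
$\delta\log n/(2\log\log n)$ balls.

We give a short proof, which yields twice this bound. It uses one random
set of bins, fixed before the first ball arrives, together with the
Chernoff bound and the pigeonhole principle. For $k$ choices and $M$ bits
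of memory, the same proof gives a load of $\log r/\log\log r$ whenever
$r=n/(kM)$ tends to infinity.
\end{abstract}

\section{Introduction}

Let $n$ balls arrive one at a time, to be distributed among $n$ bins.
Uniformly random placement leaves ${\sim}\log n/\log\log n$ balls in the
fullest bin with high probability (w.h.p.). Azar, Broder, Karlin and
Upfal~\cite{ABKU} discovered that this maximum load falls to
$O(\log\log n)$ when every ball is offered two random bins and takes the
emptier one.

To follow their rule, one has to know the loads. Think of a dispatcher
that sends jobs to $n$ servers but can store far less than one bit per
server. Is the second choice still of much use? Benjamini and
Makarychev~\cite{BM} showed that it is not: with $n^{1-\delta}$ bits of
memory, the maximum load is at least $\delta\log n/(2\log\log n)$ w.h.p.
The purpose of this paper is to give a simpler proof of their theorem.

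We work in their communication complexity model. An algorithm with
$M\geq1$ bits of memory has $2^M$ states. At the start of each step a
state is chosen by an arbitrary, possibly randomized, rule that may look
at the whole history of the process. Two independent uniform bins are then
offered, and the algorithm selects one of them using only the state, the
offer and fresh random bits. An ordinary algorithm with $M$ bits of
storage is a special case. We prove the theorem of~\cite{BM} in the
following form, which is stronger by a factor of two.

\begin{theorem}\label{thmmain}
Let $0<\delta\leq 1$, where $\delta$ may depend on $n$. For every
algorithm that allocates $n$ balls to $n$ bins with two choices per ball
and $M=n^{1-\delta}$ bits of memory, the maximum load is at least
$\frac{\delta\log n}{\log\log n}$ with probability $1-o(1)$.
\end{theorem}

We know of two earlier proofs. The original one~\cite{BM} is an induction
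over phases of the process. Its invariant says that, for every tuple of
states of a suitable length, many loaded bins are likely to be selected in
all of these states. Independently, Alon, Gurel-Gurevich and
Lubetzky~\cite{AGL} counted collisions between balls, which they
controlled by a large deviation bound derived from Freedman's martingale
inequality. The improvement by a factor of two is, asymptotically, due to
them.

Our proof needs no induction over load levels and does not follow the
loads over time. We let bins refuse balls at random and make a refused
ball try again, which does not change the law of the allocation. A bin is
\emph{sticky} if it is destined to accept its first $L$ visitors. The
sticky bins form a random set that is independent of the algorithm, so
w.h.p.\ none of the $2^M$ states avoids it. Hence some sticky bin has $L$
visitors, and it keeps them all.

The union bound over states appears in both \cite{BM} and~\cite{AGL}. As
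in~\cite{AGL}, all we use about a state is that it selects no bin with
large probability. Retrying is a trivial case of rejection sampling.
Giving every site its own list of random choices, drawn in advance, is
also a familiar device; see Wilson~\cite{W} or Moser and Tardos~\cite{MT}.

The argument applies equally to any number of choices.

\begin{theorem}\label{thmk}
Suppose that each of the $n$ balls is offered $k$ uniformly random bins,
that the algorithm has $M\geq 1$ bits of memory, and that
$r=n/(kM)\to\infty$. Then the maximum load is at least
$\frac{\log r}{\log\log r}$ with probability $1-o(1)$.
\end{theorem}

For comparison, Theorems 2 and 3 of~\cite{AGL} give, for $M\geq\log n$,
the lower bounds $(1+o(1))\frac{\log(n/M)}{\log\log(n/M)+\log k}$ (already
after $n/k$ balls) and $\Omega(\log\log r)$. When $k=M=n^{1/3}$, for
instance, these amount to $\Omega(\log\log n)$, while Theorem~\ref{thmk}
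gives $\Omega(\log n/\log\log n)$.

Theorem~\ref{thmmain} is proved in Section~\ref{secmain}, and
Theorem~\ref{thmk} in Section~\ref{seck}.

\section{Proof of Theorem \ref{thmmain}}\label{secmain}

Write $p^m_i$ for the probability that the algorithm selects bin $i$ when
it is in state $m$, and let $p^m(S)=\sum_{i\in S}p^m_i$. A bin has to be
offered in order to be selected, so $p^m_i\leq 2/n$. The only result we
quote is the Chernoff bound (see~\cite[Theorem 2.3]{McD}): if $X$ is a sum
of independent $[0,1]$-valued random variables and $\mathbb{E}X=\mu$, then
\begin{equation}\label{eqchernoff}
\Pr(X\leq\mu/2)\leq e^{-\mu/8},\qquad \Pr(X\geq2\mu)\leq e^{-\mu/3}.
\end{equation}

Fix an integer $L\geq1$ and put $q=1/(16L)$. Give every bin an infinite
list of coins, all tossed in advance. Each coin shows heads with
probability $q$, independently of all other randomness. We carry out each
step of the process as a series of \emph{attempts}. In an attempt we draw
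a fresh offer and fresh random bits, let the algorithm select a bin, and
read the first unread coin of that bin.
\begin{itemize}
\item On heads, the attempt \emph{succeeds}. The ball enters the bin, the
attempt is recorded in the history as a step, and the next state is
chosen.
\item On tails, nothing is recorded, and we try again in the same state.
\end{itemize}
So that there is always a next attempt, we keep placing further balls
after the $n$th, say in state $1$. These do not count towards the loads.

\begin{claim}\label{claimsim}
The attempts succeed independently, each with probability $q$. The first
$n$ successful attempts have the same joint law as the steps of the
original process.
\end{claim}

\begin{proof}
Everything that happens before a coin is read, including the decision to
read that coin, is determined without looking at any unread coin.
Conditionally on all of it, the coin therefore shows heads with
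probability $q$. This gives the first assertion.

Now condition on the past at the start of a step, including its state. Let
$\pi$ be the law of the offer, random bits and selected bin in this state.
The successful attempt of the step has its outcome in a given set $A$ with
probability $\sum_{j\geq0}(1-q)^j\,q\,\pi(A)=\pi(A)$, exactly as in the
original process.
\end{proof}

\begin{lemma}\label{lemmain}
Let $\rho=(16L)^{-L}$. The probability that the maximum load is less than
$L$ is at most $(2^M+3)\,e^{-\rho n/16}$.
\end{lemma}

\begin{proof}
Call a bin \emph{sticky} if its first $L$ coins are all heads. The set $S$
of sticky bins contains each bin independently with probability
$q^L=\rho$. Consider the first $N=8Ln$ attempts, and let $H$ be the number
of them that select a sticky bin. We bound the failure probabilities of
four events.

\smallskip
(a) \emph{At most $n$ of the $N$ attempts succeed.} The number of
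successes is binomial with mean $qN=n/2$. By~\eqref{eqchernoff}, this
event fails with probability at most $e^{-n/6}$.

\smallskip
(b) \emph{$|S|\leq2\rho n$.} By~\eqref{eqchernoff}, this fails with
probability at most $e^{-\rho n/3}$.

\smallskip
(c) \emph{$p^m(S)\geq\rho/2$ for every state $m$.} For a fixed $m$,
\[
\frac n2\,p^m(S)=\sum_{i=1}^n\frac{n p^m_i}{2}\,\mathbf{1}_{\{i\in S\}}
\]
is a sum of independent $[0,1]$-valued variables, and its mean is
$\rho n/2$. By~\eqref{eqchernoff} and a union bound over $m$, this event
fails with probability at most $2^Me^{-\rho n/16}$.

\smallskip
(d) \emph{$H>2L\rho n$.} Condition on any values of all the coins for
which (c) holds. The offer and random bits of an attempt are independent
of the coins, the earlier attempts and the current state. So, whatever the
past, each attempt selects a sticky bin with probability at least
$\rho/2$. Thus $\mathbb{E}\,2^{-H}\leq(1-\rho/4)^N\leq e^{-2L\rho n}$
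under this conditioning. By Markov's inequality, the probability that (c)
holds and (d) fails is at most $(2/e)^{2L\rho n}\leq e^{-\rho n/2}$.

\smallskip
Hence all four events hold except with probability at most
$(2^M+3)e^{-\rho n/16}$. When they do, $H>L|S|$, so some sticky bin is
selected in at least $L$ of the $N$ attempts. The first $L$ of these
succeed, because the bin is sticky. By (a), the $L$ balls so placed are
among the first $n$.
\end{proof}

It remains to choose $L$. Let $x=\delta\log n/\log\log n$ and
$L=\lceil x\rceil$. Since some bin is nonempty, we may assume $x>1$, and
then $2\leq L\leq2\log n/\log\log n$. We have
$n/M=(\log n)^x\geq(\log n)^{L-1}$. Also $16L\leq32^{L-1}$ for $L\geq 2$,
so $1/\rho\leq(512L)^{L-1}$. Therefore
\begin{equation}\label{eqfinal}
\frac{\rho n}{M}\geq\Bigl(\frac{\log n}{512L}\Bigr)^{L-1}
\longrightarrow\infty.
\end{equation}
As $M\geq1$, the bound in Lemma~\ref{lemmain} is at most
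$e^{2M-\rho n/16}=o(1)$. This proves Theorem~\ref{thmmain}.\qed

\section{Proof of Theorem \ref{thmk}}\label{seck}

The number of choices entered the proof of Lemma~\ref{lemmain} only
in~(c). With $k$ choices we have $p^m_i\leq k/n$, so we
apply~\eqref{eqchernoff} to $\frac nk\,p^m(S)$, whose mean is $\rho n/k$.
Event (c) now fails with probability at most $2^Me^{-\rho n/(8k)}$, and
the other three estimates are unchanged. The maximum load is thus less
than $L$ with probability at most
\[
(2^M+3)\,e^{-\rho n/(8k)}\leq e^{-M(\rho r/8-2)}.
\]
Take $L=\lceil\log r/\log\log r\rceil$. For large $r$ we have $L\geq2$ and
$r\geq(\log r)^{L-1}$. As in~\eqref{eqfinal},
\[
\rho r\geq\Bigl(\frac{\log r}{512L}\Bigr)^{L-1}\longrightarrow\infty,
\]
so the probability above tends to zero.\qed

\end{document}
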